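\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fA}{{\mathfrak A}}
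\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\groth}[1]{K_0[{\mathcal V}_{#1}]}

\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title[Equality criteria for motivic classes]{Equality criteria in the completed Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $\groth{k}$ the Grothendieck ring of
$k$-varieties, and $\bbL$ the class of the affine line. In applications this ring
is usually replaced by one of two others. The first,
$$\cS_k=\groth{k}\bigl[\bbL^{-1},\,(\bbL^n-1)^{-1}:n\ge 1\bigr],$$
is the Grothendieck ring of algebraic stacks with affine stabilizers \cite{Ek1}.
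The second is Kontsevich's completion $\hM_k$ of $\groth{k}[\bbL^{-1}]$ with respect to
dimension, in which motivic integrals take their values \cite{DL}. There is a natural
homomorphism $\cS_k\to\hM_k$. When do two varieties have the same class in these
rings? For $\groth{k}$ itself the problem goes back to Grothendieck's letter to Serre
of August 16, 1964 \cite{GS}, which asks how far the passage from varieties to motives is
from being bijective.

Earlier results are of two kinds. Those of the first kind separate classes.
T.~Ekedahl \cite{Ek1,Ek2} and A.~Efimov \cite{Ef} did this by means of
lattices, namely groups of cycles and integral Hodge structures, taken modulo direct sums.
In dimension zero, Lin, Shinder and Zimmermann \cite{LSZ} related equality in
$\groth{k}[\bbL^{-1}]$ to Gassmann equivalence. Results of the second kind, beginning with that of L.~Borisov \cite{Bo},
produce unexpected equalities. Closest to our subject is a
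relation found by Ganz, and reproved in \cite[\S2]{BL}, among the quotients of a variety with a free
action of $(\bbZ/p)^2\times(\bbZ/q)^2$. It holds after multiplication by a certain monic
polynomial in $\bbL$. E.~Becerra and E.~Lupercio \cite{BL} applied it to
abelian surfaces and obtained torsion of every order in all three rings.
As far as we know, the full set of relations in $\cS_k$ or $\hM_k$ has not been
determined even for varieties of dimension zero.

Here we solve the problem for varieties of dimension zero, for elliptic curves, and for
tori. Call two objects $M$, $M'$ of an additive category {\bf stably
isomorphic} if $M\oplus N\cong M'\oplus N$ for some object $N$. Let $\Gamma=\Gal(\bar k/k)$.

\begin{thm}
\label{points}
For $k$-varieties $X$ and $Y$ of dimension zero, the following are equivalent:
\begin{enumerate}
\item[(i)] $[X]=[Y]$ in $\cS_k$;
\item[(ii)] $[X]=[Y]$ in $\hM_k$;
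\item[(iii)] the $\Gamma$-lattices $\bbZ[X(\bar k)]$ and $\bbZ[Y(\bar k)]$ are stably isomorphic.
\end{enumerate}
More generally, if the $X_i$ and $Y_i$ have dimension zero, a relation
$\sum_{i=0}^n[X_i]\bbL^i=\sum_{i=0}^n[Y_i]\bbL^i$ holds in either ring if and only if each pair
$X_i$, $Y_i$ satisfies {\rm (iii)}.
\end{thm}

\begin{thm}
\label{elliptic}
For complex elliptic curves $E_1,\ldots,E_m$ and $E'_1,\ldots,E'_n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum[E_i]=\sum[E'_j]$ in $\cS_\bbC$;
\item[(ii)] $\sum[E_i]=\sum[E'_j]$ in $\hM_\bbC$;
\item[(iii)] the abelian varieties $\prod E_i$ and $\prod E'_j$ are stably isomorphic;
\item[(iv)] $[\prod E_i]=[\prod E'_j]$ in $\cS_\bbC$;
\item[(v)] $[\prod E_i]=[\prod E'_j]$ in $\hM_\bbC$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{tori}
For $k$-tori $T$ and $T'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $[T]=[T']$ in $\cS_k$;
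\item[(ii)] $[T]=[T']$ in $\hM_k$;
\item[(iii)] there are exact sequences of tori $1\to\Pi\to T''\to T\to 1$ and
$1\to\Pi\to T''\to T'\to 1$, with the same $T''$ and the same quasi-trivial torus $\Pi$.
\end{enumerate}
In particular, tori with the same class are stably birational.
\end{thm}

In $\groth{\bbC}$, distinct elliptic curves have linearly independent classes \cite{LL1}.
Theorem~\ref{elliptic} shows that a motivic integral does not even determine an
elliptic curve: the curves with periods $3i$ and $(1+3i)/2$ have the same class in
$\hM_\bbC$, and arbitrarily many curves can share one class. It also identifies
the torsion in the group generated by elliptic curves. This is the direct sum of the
class groups of all imaginary quadratic fields (Corollary~\ref{structure}).
For comparison, let $\cO$ be the ring of integers of such a field and $\fa$ an ideal.
The torsion in \cite{BL} comes from the vanishing of the fourth difference of the sequence
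$[\bbC/\cO\times\bbC/\fa^{2j}]$, multiplied by Ganz's polynomial. We find that in $\cS_\bbC$ the
sequence $[\bbC/\fa^j]$ is already an arithmetic progression. The results of
\cite{BL} are valid in $\groth{k}$, however, and ours require localization.

The invariants which separate classes are those of Ekedahl and Efimov (\S5), so our task
is to show that they miss nothing. We start from Ganz's observation that an isomorphism of permutation
lattices gives an isomorphism of tori. Used for all such isomorphisms
at once, it shows that the classes which ought to vanish are killed by a monic
polynomial $f(\bbL)$. This suffices for $\hM_k$ but not for $\cS_k$, where $f(\bbL)$ need not
be a unit. At this point we apply the Adams operations of the $\lambda$-structure
given by symmetric powers \cite[\S4]{LL2}. For suitable $\ell$, the operation $\Psi^\ell$
fixes our classes and replaces $\bbL$ by $\bbL^\ell$. It follows that $f$ can be chosen with no roots
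other than $0$ and roots of unity (\S\S3--4).

The other ingredients come from the theory of transformation groups (\S2). A theorem of
R.~Oliver converts stable isomorphisms, in which the auxiliary lattice is arbitrary,
into isomorphisms of permutation lattices. Relations among elliptic curves are obtained
from a map of degree one between two spheres on which a dihedral group acts.

We do not solve the problem for all varieties, or even for curves of higher genus.
Some applications and open questions are collected in \S7.

All fields have characteristic zero. By a {\bf variety} we mean a separated reduced
scheme of finite type over a field, not necessarily connected. The ring $\hM_k$ is the inverse limit, as
$d\to-\infty$, of $\groth{k}[\bbL^{-1}]/F_d$, where $F_d$ is spanned by the classes
$[X]\bbL^{-i}$ with $\dim X-i\le d$. We regard all our Grothendieck rings of varieties as
$\bbZ[t]$-algebras, with $t$ acting as $\bbL$. We write $\Sigma\subset\bbZ[t]$ for the
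multiplicative set generated by $t$ and the $t^n-1$, so that $\cS_k=\Sigma^{-1}\groth{k}$.

\section{Cancellation criteria for lattices}

Let $G$ be a finite group. A {\bf $G$-lattice} is a $\bbZ G$-module which is free of
finite rank over $\bbZ$. It is a {\bf permutation lattice} if it is isomorphic to
$\bbZ[S]$ for a finite $G$-set $S$. A $\Gamma$-lattice is a lattice for some
finite continuous quotient of $\Gamma$, and a torus is {\bf quasi-trivial} if its characters form a
permutation lattice. We need three known results.

\begin{enumerate}
\item[(a)] The Krull--Schmidt theorem holds for lattices over $\bbZ_pG$ \cite[\S6]{CR}.
\item[(b)] (Jacobinski, Roiter \cite[Theorem~31.28]{CR}.) If $M$ and $M'$ are $G$-lattices and
$M\otimes\bbZ_p\cong M'\otimes\bbZ_p$ for all $p$, then
$M\oplus\bbZ G\cong M'\oplus\fA$ for a locally free $\bbZ G$-module $\fA$ of rank one.
\item[(c)] (Oliver \cite[Theorem~5]{Ol}.) Let $\Omega\subset\bbQ G$ be a maximal order containing
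$\bbZ G$, and $\fA$ a locally free $\bbZ G$-module of rank one. If
$\Omega\otimes_{\bbZ G}\fA$ is stably free, then $\fA\oplus P\cong\bbZ G\oplus P$ for some
permutation lattice $P$.
\end{enumerate}
Both (b) and (c) are recalled in \cite[\S2]{EK}.

\begin{prop}
\label{cancel}
If the $G$-lattices $M$ and $M'$ are stably isomorphic, then $M\oplus P\cong M'\oplus P$
for some permutation lattice $P$.
\end{prop}

\begin{pf}
Suppose $M\oplus N\cong M'\oplus N$. By (a), $M$ and $M'$ are isomorphic over every $\bbZ_p$.
Choose $\fA$ as in (b) and put $N'=M'\oplus N$. Then
$$\fA\oplus N'\cong\bbZ G\oplus M\oplus N\cong\bbZ G\oplus N'.$$
Tensor with $\Omega$ and divide by torsion. A maximal order is hereditary, so $N'$ becomes a
projective $\Omega$-module. Adding a complement to it, we see that $\Omega\otimes\fA$ is stably
free. With $P$ as in (c),
$$M\oplus\bbZ G\oplus P\cong M'\oplus\fA\oplus P\cong M'\oplus\bbZ G\oplus P,$$
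and $\bbZ G\oplus P$ is a permutation lattice.
\end{pf}

Let $B(G)$ be the Burnside ring, that is, the Grothendieck ring of finite $G$-sets.
For a subgroup $H$, the {\bf mark} $m_H\colon B(G)\to\bbZ$ is the ring homomorphism
$S\mapsto|S^H|$. An element of $B(G)$ is determined by its marks. Let $a(G)$ be the Grothendieck
ring of $G$-lattices with respect to direct sums. Two lattices have the same class in
$a(G)$ exactly when they are stably isomorphic.

\begin{defn}
The ideal $J(G)\subset B(G)$ is the kernel of the ring homomorphism $B(G)\to a(G)$ sending $S$ to $\bbZ[S]$.
\end{defn}

By Proposition~\ref{cancel}, every element of $J(G)$ can be written as $S-T$ with
$\bbZ[S]\cong\bbZ[T]$.

Such elements can be found by topological means. For a finite $G$-CW complex $X$ whose
$i$-cells form the $G$-set $X_i$, put
$$\chi_G(X)=\sum_i(-1)^iX_i\in B(G).$$
Its mark at $H$ is the Euler characteristic of $X^H$. The next lemma is familiar in the study
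of group actions on disks (compare \cite{Ol}).

\begin{lemma}
\label{acyclic}
If a $G$-map $f\colon X\to Y$ of finite $G$-CW complexes induces an isomorphism on integral
homology, then $\chi_G(X)-\chi_G(Y)\in J(G)$.
\end{lemma}

\begin{pf}
We may assume that $f$ is cellular. Its mapping cone $Z$ is acyclic over $\bbZ$, and
$\chi_G(Z)-1=\chi_G(Y)-\chi_G(X)$. The augmented cochain complex
$$C^\bullet\colon\quad 0\to\bbZ\to C^0(Z)\to\cdots\to C^d(Z)\to 0$$
consists of permutation lattices, and its $H$-invariants form the augmented cochain complex of
$Z/H$. By a theorem of Floyd, the quotient of a finite acyclic complex by a finite group is acyclic
\cite[Chapter~III]{Br}. Hence $\Hom_G(P,C^\bullet)$ is exact whenever $P$ is a direct summand of a
permutation lattice. Taking $P=C^d(Z)$, we find that the last differential has a section. We
split off $C^d(Z)$ from the last two terms and repeat the argument. In the end $C^\bullet$ is split exact, so the
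sum of its even terms is isomorphic to the sum of its odd terms. This says that $\chi_G(Z)-1\in J(G)$.
\end{pf}

For $d\ge 1$ let $C_d\subset\bbC^\times$ be the group of $d$th roots of unity, and let $\mu$ be the M\"obius function.

\begin{prop}
\label{dihedral}
Let $p\ne q$ be primes and $G=C_{pq}\rtimes\langle\iota\rangle$ the dihedral group of order $2pq$. For
each $d$ dividing $pq$ there are subgroups $H_d$ and $H'_d$, not contained in $C_{pq}$, such that
$$r=\sum_{d\mid pq}\mu(d)\bigl(G/H_d+G/H'_d-G/C_d\bigr)$$
belongs to $J(G)$.
\end{prop}

\begin{pf}
Let $V_d$ be the plane $\bbC$, on which $\zeta\in C_{pq}$ acts as multiplication by $\zeta^d$ and $\iota$ as
complex conjugation. The reflection axes cut its unit circle $S(V_d)$ into arcs. The arcs form one orbit
$G/C_d$, and their endpoints form two orbits $G/H_d$ and $G/H'_d$, whose stabilizers contain reflections. With
this choice of subgroups,
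$$r=\sum_{d\mid pq}\mu(d)\chi_G(S(V_d)).$$

If $H\subset C_{pq}$, every $V_d^H$ has even real dimension. If $H\not\subset C_{pq}$ and
$H\cap C_{pq}=C_e$, then $V_d^H$ is a line when $e\mid d$ and is zero otherwise. It follows that
$m_G(r)=2$, and that all other marks of $r$ vanish.

Let $X$ and $Y$ be the one-point compactifications of $V_p\oplus V_q$ and $V_1\oplus V_{pq}$. By the same
count, the spheres $X^H$ and $Y^H$ have dimensions of equal parity for $H\ne G$, while $X^G=S^0$ and $Y^G=S^1$.
Comparing marks, we get $r=\chi_G(X)-\chi_G(Y)$. By Lemma~\ref{acyclic}, it remains to find a $G$-map
$X\to Y$ of degree one.

We use a map of T.~Petrie \cite{Pe}. Choose positive integers $a$, $b$ with $ap-bq=1$, and put
$$f\colon V_p\oplus V_q\to V_1\oplus V_{pq},\qquad f(z,w)=(z^a\bar w^b,\ z^q-w^p).$$
This commutes with $C_{pq}$ and with $\iota$. It is weighted homogeneous with positive weights and vanishes
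only at the origin, so it is proper and extends to a map $X\to Y$. The fiber over $(0,1)$ consists of $p$ points with
$z=0$, each of local degree $a$, and $q$ points with $w=0$, each of local degree $-b$. Therefore
$\deg f=ap-bq=1$.
\end{pf}

\section{Adams operations}

Let $K$ be a field. Symmetric powers of quasi-projective varieties define a $\lambda$-structure on
$\groth{K}$ \cite[\S4]{LL2}. In other words, there is a homomorphism $\sigma_x$ from the additive group of $\groth{K}$
to the multiplicative group $1+x\groth{K}[[x]]$ such that
$$\sigma_x([X])=\sum_{n\ge0}[\Sym^nX]\,x^n.$$
A lemma of B.~Totaro \cite[Lemma~4.4]{Go} states that
\begin{equation}
\label{totaro}
[\Sym^n(X\times\bbA^j)]=\bbL^{jn}[\Sym^nX].
\end{equation}
Its proof, which stratifies $\Sym^nX$ by multiplicities and applies Hilbert's Theorem~90, is valid over
every field of characteristic zero.

In the same way we define $\sigma_x$ on the polynomial ring $B(G)[t]$ by
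$$\sigma_x(St^j)=\sum_{n\ge0}(\Sym^nS)\,t^{jn}x^n.$$
We apply marks to polynomials and power series coefficient by coefficient. A multiset in $S$ is fixed by $H$ if and only if it is a
sum of $H$-orbits, so
\begin{equation}
\label{marks}
m_H\bigl(\sigma_x(St^j)\bigr)=\prod_{O\in H\backslash S}\bigl(1-(t^jx)^{|O|}\bigr)^{-1}.
\end{equation}

In either ring, the {\bf Adams operations} $\Psi^n$ are defined by
$$\sum_{n\ge1}\Psi^n(u)\,x^n=x\,\sigma_x(u)^{-1}\frac{d}{dx}\sigma_x(u).$$
They are additive. We shall not need them to be multiplicative.

\begin{lemma}
\label{adams}
If $\ell\ge1$ is prime to $|G|$, then $\Psi^\ell(u(t))=u(t^\ell)$ for all $u(t)\in B(G)[t]$.
\end{lemma}

\begin{pf}
We may take $u=St^j$. By (\ref{marks}), the mark of $\Psi^\ell(u)$ at $H$ is $t^{j\ell}\sum|O|$, the sum
being taken over the $H$-orbits whose cardinality divides $\ell$. As $|O|$ also divides $|G|$, these orbits are the fixed
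points. The mark is therefore $|S^H|t^{j\ell}$, as required.
\end{pf}

If $G$ acts on a quasi-projective $K$-variety $X$, we define a $\bbZ[t]$-linear map
$$\rho_X\colon B(G)[t]\to\groth{K},\qquad\rho_X(S)=[(X\times S)/G].$$
Thus $\rho_X(G/H)=[X/H]$. Suppose that $U\to\Spec K$ is a $G$-torsor. Twisting by $U$ commutes with
products and with symmetric powers. Together with (\ref{totaro}), this shows that $\rho_U$ is a ring homomorphism which commutes with
$\sigma_x$, and hence with every $\Psi^n$.

Let $S$ be a $G$-set with $n$ elements. By (\ref{marks}), $\sigma_x(S)^{-1}$ is a polynomial
$\sum_{i=0}^n\tau_i(S)x^i$. Here $\tau_0(S)=1$ and $\tau_1(S)=-S$. Put
$$\tau(S)=\sum_{i=0}^n\tau_i(S)t^{n-i}\in B(G)[t].$$
The following formula is due to K.~R\"okaeus \cite{Ro}. The proof we recall is the one in \cite[Lemma~2.2]{BL}.

\begin{lemma}
\label{rokaeus}
For a $G$-torsor $U\to\Spec K$ we have $\rho_U(\tau(S))=[(U\times\bbG_m^S)/G]$.
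\end{lemma}

\begin{pf}
Define $Q(S)\in B(G)[t]$, for all finite groups at once, by the recursion
$$t^{|S|}=\sum_A\Ind_{G_A}^GQ(A),$$
where $A$ runs over representatives for the orbits of subsets of $S$, and $G_A$ is the stabilizer of $A$.
The twist $(U\times\bbA^S)/G$ is a vector space over $K$. Stratifying it by the set of nonzero coordinates, we see by
induction on $|S|$ that $\rho_U(Q(S))=[(U\times\bbG_m^S)/G]$. Taking marks in the recursion gives
$t^{|S|}=\sum m_H(Q(A))$, where now $A$ runs over all $H$-stable subsets. By induction again,
$$m_H(Q(S))=\prod_{O\in H\backslash S}(t^{|O|}-1)=m_H(\tau(S)),$$
so $Q(S)=\tau(S)$.
\end{pf}

\begin{lemma}
\label{closed}
If $\bbZ[S]\cong\bbZ[T]$, then $\tau_i(S)-\tau_i(T)\in J(G)$ for all $i$.
\end{lemma}

\begin{pf}
The lattice $\bbZ[\Sym^nS]$ is the $n$th symmetric power of $\bbZ[S]$. Hence $\sigma_x(S)$ and $\sigma_x(T)$ have the
same image in $a(G)[[x]]$, and so do their inverses.
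\end{pf}

\section{Equality theorems}

We can now prove that relations between permutation lattices lift to $\cS_k$. We begin with torsors over a field.

\begin{prop}
\label{field}
For every $G$-torsor $U\to\Spec K$ there is a polynomial $c\in\Sigma$ such that
$c(\bbL)\rho_U(r)=0$ in $\groth{K}$ for all $r\in J(G)$.
\end{prop}

\begin{pf}
Let $W\subset\groth{K}$ be the $\bbZ[t]$-submodule generated by $\rho_U(J(G))$, and let $I\subset\bbZ[t]$ be its
annihilator. We must show that $I$ meets $\Sigma$.

Choose finitely many generators $r_a=S_a-T_a$ of the abelian group $J(G)$, with $\bbZ[S_a]\cong\bbZ[T_a]$. After adding
fixed points, we may assume that all these sets have the same cardinality $n\ge2$. The tori $\bbG_m^{S_a}$ and
$\bbG_m^{T_a}$ are $G$-equivariantly isomorphic, so their twists by $U$ are isomorphic. By Lemma~\ref{rokaeus},
$$\bbL^{n-1}\rho_U(r_a)=\sum_{i=2}^n\bbL^{n-i}\rho_U\bigl(\tau_i(S_a)-\tau_i(T_a)\bigr).$$
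In view of Lemma~\ref{closed}, the group $\sum_{i=0}^{n-2}\bbL^i\rho_U(J(G))$ is stable under multiplication by
$\bbL$, and is therefore equal to $W$. Thus $W$ is a finitely generated abelian group. By the Cayley--Hamilton theorem, $I$
contains a monic polynomial $f$, of degree $e\ge 1$, say.

Fix an integer $\ell>1$ prime to $|G|$. If $g(t)\in I$ and $r\in J(G)$, then Lemma~\ref{adams} gives
$$g(\bbL^\ell)\rho_U(r)=\rho_U\bigl(\Psi^\ell(g(t)r)\bigr)=\Psi^\ell\bigl(g(\bbL)\rho_U(r)\bigr)=\Psi^\ell(0)=0.$$
So $g(t^\ell)\in I$. In particular $f(t^{\ell^i})\in I$ for all $i\ge0$.

Let $\fp$ be a prime ideal containing $I$. In the domain $\bbZ[t]/\fp$, the $e+1$ elements
$t,t^\ell,\ldots,t^{\ell^e}$ are roots of $f$, so two of them coincide. Consequently
$$\prod_{0\le i<j\le e}\bigl(t^{\ell^j}-t^{\ell^i}\bigr)$$
lies in every prime ideal containing $I$. This polynomial belongs to $\Sigma$, and some power of it belongs to $I$.
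\end{pf}

\begin{thm}
\label{quotients}
Let a finite group $G$ act on a quasi-projective $k$-variety $X$. If $\sum_Hn_H\,G/H\in J(G)$, then
$$\sum_Hn_H[X/H]=0\quad\text{in }\cS_k.$$
\end{thm}

\begin{pf}
Let $r=\sum n_H\,G/H$. In characteristic zero, taking invariants under a finite group is exact. Hence
$\rho_X=\rho_Z+\rho_{X\setminus Z}$ for every closed $G$-stable subvariety $Z$. By Noetherian induction, it is enough to
prove that $\rho_{X'}(r)$ vanishes in $\cS_k$ for some nonempty $G$-stable open subset $X'\subset X$.

We may therefore assume that $X$ is the disjoint union of the translates of an irreducible variety $X_0$. Let $G_0$ be the
stabilizer of $X_0$, and $G_1\subset G_0$ the kernel of the action on $X_0$. Shrinking again, we may assume that $\bar G=G_0/G_1$ acts
freely on $X_0$. For every $G$-set $S$,
$$(X\times S)/G=\bigl(X_0\times(G_1\backslash S)\bigr)/\bar G.$$
Since $\bbZ[G_1\backslash S]$ is the module of $G_1$-coinvariants of $\bbZ[S]$, the map $S\mapsto G_1\backslash S$ carries $J(G)$
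into $J(\bar G)$. This reduces us to the case in which $X$ is irreducible and $G$ acts freely.

Let $K$ be the function field of $X/G$, and $U\to\Spec K$ the generic fiber of $X\to X/G$. By Proposition~\ref{field},
$c(\bbL)\rho_U(r)=0$ in $\groth{K}$ for some $c\in\Sigma$. This identity is a consequence of finitely many isomorphisms and cutting-and-pasting
relations among $K$-varieties, all of which extend over a nonempty open subset of $X/G$. If $X'$ is the inverse image of that subset,
then $c(\bbL)\rho_{X'}(r)=0$ in $\groth{k}$.
\end{pf}

\begin{cor}
\label{coprime}
Let $E$ be a complex elliptic curve, and let $N_1$ and $N_2$ be finite subgroups of coprime orders. Then
$$[E]+[E/(N_1+N_2)]=[E/N_1]+[E/N_2]\quad\text{in }\cS_\bbC.$$
\end{cor}

\begin{pf}
Suppose first that $N_1$ and $N_2$ have prime orders $p$ and $q$. The translations by $N_1+N_2$ and the involution $-1$ generate a dihedral group
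$G$ of order $2pq$. A subgroup $H$ which does not consist of translations contains an involution $x\mapsto x_0-x$, so
$E/H\cong\bbP^1$. Apply Theorem~\ref{quotients} to the element $r$ of Proposition~\ref{dihedral}. Since
$\sum_{d\mid pq}\mu(d)=0$, the terms $[\bbP^1]$ cancel, and what remains is the stated relation.

In general, choose composition series $(N_1^i)$ of $N_1$ and $(N_2^j)$ of $N_2$. Apply the case just proved to each curve
$E/(N_1^i+N_2^j)$ and the images in it of $N_1^{i+1}$ and $N_2^{j+1}$. The sum of these relations telescopes to the one we want.
\end{pf}

The corresponding statement for tori is elementary.

\begin{lemma}
\label{special}
If $T$ and $T'$ satisfy condition {\rm (iii)} of Theorem~\ref{tori}, then they are stably birational and $[T]=[T']$ in $\cS_k$.
\end{lemma}

\begin{pf}
The torus $\Pi$ is the group of units of an \'etale algebra, of degree $n$, say. It is rational, and its torsors are
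locally trivial in the Zariski topology. So $T''$ is stably birational to both $T$ and $T'$, and
$$[\Pi][T]=[T'']=[\Pi][T'].$$
For the same reason, $[\Pi]$ divides $[{\rm GL}_n]=\prod_{i<n}(\bbL^n-\bbL^i)$. It is therefore a unit of $\cS_k$.
\end{pf}

\section{The invariants $\nu$ and $\eta$}

We recall the construction of the invariants used in \cite{Ek1,Ef}. For an essentially small additive category $\cA$, let $K_0(\cA)$ be its
Grothendieck group with respect to direct sums.

\begin{lemma}
\label{measure}
Suppose that to each smooth projective $k$-variety $X$ we have attached a polynomial $\Phi(X)\in K_0(\cA)[t]$ of degree at most $\dim X$,
which depends only on the isomorphism class of $X$ and is additive in disjoint unions. Suppose that
\begin{align*}
\Phi(\bbP(V))&=(1+t+\cdots+t^{c-1})\Phi(Z),\\
\Phi({\rm Bl}_ZX)&=\Phi(X)+(t+\cdots+t^{c-1})\Phi(Z),
\end{align*}
whenever $V$ is a vector bundle of rank $c$ on $Z$, respectively $Z\subset X$ is smooth of codimension $c$.
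Then $\Phi$ extends to a $\bbZ[t]$-linear map
$$\Phi\colon\hM_k\to K_0(\cA)((t^{-1}))$$
which sends $F_d$ to series of degree at most $d$.
\end{lemma}

\begin{pf}
By F.~Bittner's theorem \cite{Bi}, the group $\groth{k}$ is generated by the smooth projective varieties, subject only to
$[\emptyset]=0$ and $[{\rm Bl}_ZX]-[D]=[X]-[Z]$, where $D$ is the exceptional divisor. Hence $\Phi$ is defined on $\groth{k}$.
It is $\bbZ[t]$-linear because $\Phi(X\times\bbP^1)=(1+t)\Phi(X)$, and so it extends to $\groth{k}[\bbL^{-1}]$. By resolution of singularities,
the class of a variety of dimension $\le d$ is an integral combination of classes of smooth projective varieties of dimension $\le d$.
This gives the bound on $F_d$, and with it the extension to $\hM_k$.
\end{pf}

\begin{example}
Let $\cA$ be the category of $\Gamma$-lattices, and write $a(\Gamma)=K_0(\cA)$. The group $N_i(X)$ of $i$-cycles on $X_{\bar k}$ modulo numerical
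equivalence is a $\Gamma$-lattice. Put
$$\nu(X)=\sum_i[N_i(X)]\,t^i.$$
The decompositions of the Chow groups of a projective bundle and of a blowup, as well as their inverses, are given by integral correspondences defined over $k$.
They pass to numerical equivalence, so Lemma~\ref{measure} applies. If $\dim X=0$, then $\nu(X)$ is the class of $\bbZ[X(\bar k)]$.
\end{example}

\begin{example}
Let $k=\bbC$, and let $\cH$ be the category of torsion-free polarizable integral Hodge structures of weight $-1$. Put
$$\eta(X)=\sum_i\bigl[(H_{2i+1}(X,\bbZ)/{\rm torsion})(-i)\bigr]\,t^i\in K_0(\cH)[t].$$
The same correspondences show that Lemma~\ref{measure} applies. For an abelian variety $A$, the constant term of $\eta(A)$ is $[H_1(A,\bbZ)]$. For
an elliptic curve there are no other terms.
\end{example}

\section{Independence theorems}

In this section we show that the relations of \S4 are the only ones, and deduce the theorems of the introduction.

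\medskip
\noindent{\bf Proof of Theorem~\ref{points}.}
Assume (iii). Choose a finite Galois extension $k'/k$, with group $G$, such that $\Gamma$ acts through $G$ on $X(\bar k)$, on $Y(\bar k)$, and on the
auxiliary lattice. Then $r=X(\bar k)-Y(\bar k)$ belongs to $J(G)$, and $\rho_{\Spec k'}(r)=[X]-[Y]$. Proposition~\ref{field} gives (i), and (i) implies (ii).

Conversely, suppose that $\sum[X_i]\bbL^i=\sum[Y_i]\bbL^i$ in $\hM_k$. Apply $\nu$ and compare the coefficients of $t^i$. We find that
$\bbZ[X_i(\bar k)]$ and $\bbZ[Y_i(\bar k)]$ have the same class in $a(\Gamma)$, which is (iii).
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{tori}.}
By Lemma~\ref{special}, it remains to show that (ii) implies (iii). Let $d=\dim T$, let $M$ be the character lattice of $T$, and let $X$ be a smooth
projective compactification of $T$. As in \cite{Vo}, there is an exact sequence of $\Gamma$-lattices
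$$0\to M\to P\to F\to0,$$
where $F=\Pic X_{\bar k}$ and $P$ is the permutation lattice of divisors on $X_{\bar k}$ supported outside $T_{\bar k}$. Since $X_{\bar k}$ is rational, $F=N_{d-1}(X)$.
Modulo $F_{d-2}$, we may replace $X\setminus T$ by the disjoint union of smooth projective models of its components of dimension $d-1$. Therefore
$$\nu([T])=[\bbZ]\,t^d+([F]-[P])\,t^{d-1}+\text{terms of lower degree}.$$

Define $M'$, $P'$ and $F'$ similarly for $T'$. Condition (ii) gives $\dim T'=d$, and shows that $F\oplus P'$ and $F'\oplus P$ are stably isomorphic. By
Proposition~\ref{cancel}, applied to a sufficiently large finite quotient of $\Gamma$, there is a permutation lattice $P''$ such that
$$F\oplus P'\oplus P''\cong F'\oplus P\oplus P''.$$
The permutation lattice $P_0=P\oplus P'\oplus P''$ thus admits two surjections $\alpha$ and $\beta$ onto the same lattice, with kernels $M$ and $M'$. Let
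$$M''=\{(x,y)\in P_0\oplus P_0:\alpha(x)=\beta(y)\}.$$
The two projections give exact sequences
$$0\to M\to M''\to P_0\to0,\qquad 0\to M'\to M''\to P_0\to0,$$
and the dual sequences of tori are as in (iii).
\qed\medskip

We turn to elliptic curves. Let $Q$ be the free abelian group on the isomorphism classes of complex elliptic curves, divided by the relations of
Corollary~\ref{coprime}. For a lattice $\Lambda\subset\bbC$, write $\langle\Lambda\rangle\in Q$ for the class of $\bbC/\Lambda$. The defining relations become
\begin{equation}
\label{crt}
\langle\Lambda\rangle+\langle\Lambda_1\cap\Lambda_2\rangle=\langle\Lambda_1\rangle+\langle\Lambda_2\rangle,
\end{equation}
where $\Lambda_1$ and $\Lambda_2$ are sublattices of coprime indices in $\Lambda$.

\begin{prop}
\label{inject}
The homomorphism $Q\to K_0(\cH)$ which sends $E$ to $H_1(E,\bbZ)$ is injective. The group $Q$ is the direct sum of a free abelian group and the class groups of
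all imaginary quadratic fields.
\end{prop}

\begin{pf}
The homomorphism is well defined because it is the composite of $Q\to\hM_\bbC$ with $\eta$. The group $Q$ is a direct sum of groups $Q_V$, indexed by the
rational Hodge structures $V=H_1(E,\bbQ)$ up to isomorphism. For $H$ in $\cH$, let $H_V$ be the intersection of $H$ with the $V$-isotypic part of $H\otimes\bbQ$. The additive functor
$H\mapsto H_V$ kills the curves of all other isogeny classes, so we may consider one $V$ at a time.

We regard $V$ as a subspace of $\bbC$. Its field of endomorphisms $K$ is $\bbQ$ or an imaginary quadratic field, and the curves in the isogeny class correspond to
the lattices $\Lambda\subset V$ modulo $K^\times$. A subscript $p$ will denote $p$-adic completion.

For each prime $p$, consider the category of pairs $(W,M)$, where $W$ is a finitely generated $K_p$-module and $M$ is a full $\bbZ_p$-lattice in $V\otimes_KW$. The
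morphisms are the $K_p$-linear maps which respect the lattices. Idempotents split in this category, and its endomorphism rings are finite $\bbZ_p$-algebras. It
therefore satisfies the Krull--Schmidt theorem. It receives the additive functor
$$H\mapsto\bigl(\Hom(V,H\otimes\bbQ)\otimes\bbQ_p,\ H_V\otimes\bbZ_p\bigr),$$
where $\Hom$ is taken in the category of rational Hodge structures.
The multiplicity of any indecomposable object thus defines a homomorphism $K_0(\cH)\to\bbZ$. A lattice $\Lambda\subset V$ gives the object $(K_p,\Lambda_p)$, and two such objects are isomorphic
if and only if the lattices differ by an element of $K_p^\times$.

\medskip
\noindent{\it Case 1.} Assume that $K=\bbQ$. Fix a lattice $\Lambda^0\subset V$. Every curve in the class is given by a sublattice $\Lambda\subset\Lambda^0$. Let
$\Lambda(p)$ be the lattice which agrees with $\Lambda$ at $p$ and with $\Lambda^0$ at all other primes. Since $\Lambda=\bigcap_p\Lambda(p)$, repeated use of (\ref{crt}) gives
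$$\langle\Lambda\rangle-\langle\Lambda^0\rangle=\sum_p\bigl(\langle\Lambda(p)\rangle-\langle\Lambda^0\rangle\bigr).$$
Dividing $\Lambda(p)$ by a power of $p$, we see that $Q_V$ is generated by $\langle\Lambda^0\rangle$ and the differences $\langle M\rangle-\langle\Lambda^0\rangle$, where $\Lambda^0/M$
is a nontrivial cyclic $p$-group for some $p$. For such an $M$, the object $(\bbQ_p,M_p)$ is indecomposable. Its multiplicity is $1$ on $\langle M\rangle-\langle\Lambda^0\rangle$ and $0$ on all the other
generators. The rank is nonzero only on $\langle\Lambda^0\rangle$. Hence the generators have linearly independent images in $K_0(\cH)$.

\medskip
\noindent{\it Case 2.} Assume that $K$ is imaginary quadratic, with ring of integers $\cO$. We may take $V=K$. Put $\cO(f)=\bbZ+f\cO$. A lattice with ring of multipliers $\cO(f)$
is homothetic to $\fa\cap\cO(f)$, where $\fa\subset\cO$ is an ideal whose norm can be chosen prime to $f$ and to any other given integer \cite[\S7]{Cox}. By (\ref{crt}),
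\begin{equation}
\label{cm}
\langle\fa\cap\cO(f)\rangle=\langle\cO\rangle+c(\fa)+\sum_{p^a\parallel f}\delta(p^a),
\end{equation}
where
$$c(\fa)=\langle\fa\rangle-\langle\cO\rangle,\qquad\delta(p^a)=\langle\cO(p^a)\rangle-\langle\cO\rangle\quad(a\ge1).$$
The element $c(\fa)$ depends only on the ideal class of $\fa$. Any two classes contain ideals $\fa$, $\fb$ of coprime norms, and then $\fa\cap\fb=\fa\fb$. So (\ref{crt}) shows that $c\colon\Pic\cO\to Q_V$
is a homomorphism. Every element of $Q_V$ is therefore of the form
$$n\langle\cO\rangle+\sum n_{p,a}\delta(p^a)+c(\fa).$$

Suppose that this element vanishes in $K_0(\cH)$. Taking ranks gives $n=0$. For $a\ge1$, the object $(K_p,\cO(p^a)_p)$ has the local endomorphism ring $\cO(p^a)_p$. These objects are thus
indecomposable and pairwise non-isomorphic, and none of them is a summand of $(K_p,\cO_p)\cong(K_p,\fa_p)$. Taking their multiplicities gives $n_{p,a}=0$. Finally, for $H$ in $\cH$, the group
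$\Hom_\cH(\cO,H)$ is a finitely generated torsion-free $\cO$-module, which equals $\fa$ when $H=\fa$. Its Steinitz class defines a homomorphism $K_0(\cH)\to\Pic\cO$ sending $c(\fa)$ to the class of $\fa$.
Hence $\fa$ is principal. This proves injectivity, and shows that $Q_V$ is the direct sum of $\Pic\cO$ and the free abelian group on $\langle\cO\rangle$ and the $\delta(p^a)$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{elliptic}.}
Each of the five conditions implies that
$$\sum[H_1(E_i,\bbZ)]=\sum[H_1(E'_j,\bbZ)]\quad\text{in }K_0(\cH).$$
This is clear for (iii), and for the others we take the constant term of $\eta$. By Proposition~\ref{inject}, each of them implies that
\begin{equation}
\label{inQ}
\sum E_i=\sum E'_j\quad\text{in }Q.
\end{equation}
Conversely, assume (\ref{inQ}). Then (i) and (ii) follow from Corollary~\ref{coprime}.

For the remaining conditions we use the following remark. Let $\Lambda$ and $\Lambda'$ be lattices in $V$, and form two new lattices by {\bf exchanging} their components at a prime $p$. This does not change the
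abelian surface $\bbC/\Lambda\times\bbC/\Lambda'$. Indeed, an isomorphism is given by any matrix in ${\rm SL}_2(\bbZ)$ which is sufficiently close to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at $p$, and to the identity at the finitely many other primes where $\Lambda$ and $\Lambda'$ differ.
The two sides of (\ref{crt}) differ by exchanges. Thus the defining relations of $Q$ hold in the Grothendieck group of abelian varieties under direct product, and (iii) follows.

To prove (iv), and with it (v), we may assume that all the curves lie in one isogeny class. Then $m=n$, and we write $E_i=\bbC/\Lambda_i$ and $E'_i=\bbC/\Lambda'_i$ with $\Lambda_i,\Lambda'_i\subset V$.
The multiplicities used above show that for each $p$, the lattices $\Lambda_{i,p}$ and $\Lambda'_{i,p}$ agree up to reordering and scaling by $K_p^\times$. For almost all $p$ they are all equal. After finitely many exchanges, we may therefore assume that
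$\Lambda'_{i,p}\in K_p^\times\Lambda_{i,p}$ for all $i$ and $p$. If $K=\bbQ$, this implies $E_i\cong E'_i$, and we are done.

If $K$ is imaginary quadratic, it implies that $\Lambda_i$ and $\Lambda'_i$ have the same ring of multipliers $\cO(f_i)$. We may take $\Lambda_i=\fa_i\cap\cO(f_i)$, where the norms of the $\fa_i$ are prime to each other and to all the $f_j$.
Exchanges at the primes dividing these norms give
$$\prod_iE_i\cong\bbC/(\fa\cap\cO(f_1))\times\prod_{i>1}\bbC/\cO(f_i),\qquad\fa=\prod_i\fa_i.$$
The same holds for $\prod E'_i$, with an ideal $\fa'$ in place of $\fa$. By (\ref{cm}) and (\ref{inQ}), $c(\fa)=c(\fa')$. By (\ref{cm}) again, the two first factors have the same class in $Q$, and hence in $\cS_\bbC$.
\qed\smallskip

Combining Proposition~\ref{inject} with (\ref{cm}), we obtain an explicit description.

\begin{cor}
\label{structure}
The subgroups of $\cS_\bbC$ and $\hM_\bbC$ generated by elliptic curves are both isomorphic to $Q$. Their torsion subgroup is the direct sum of the class groups of the imaginary quadratic fields,
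embedded by $\fa\mapsto[\bbC/\fa]-[\bbC/\cO]$. Two non-isomorphic curves have the same class if and only if they can be written as $\bbC/\Lambda$ and $\bbC/\Lambda'$, where $\Lambda$ and $\Lambda'$ are lattices in one imaginary quadratic field, with the same ring of multipliers,
such that $\cO\Lambda$ and $\cO\Lambda'$ lie in the same ideal class.
\end{cor}

\begin{example}
The class of a curve with complex multiplication by $\cO(f)$ is shared by exactly $|\Pic\cO(f)|/|\Pic\cO|$ elliptic curves, and this number tends to infinity with $f$. For $\cO=\bbZ[i]$, $f=3$ and $\fa=(1+i)$, formula (\ref{cm}) gives
$$\bigl[\bbC/(\bbZ+3i\bbZ)\bigr]=\bigl[\bbC/(2\bbZ+(1+3i)\bbZ)\bigr]\quad\text{in }\cS_\bbC.$$
These curves are not isomorphic, since $3i$ and $(1+3i)/2$ are inequivalent points of the standard fundamental domain.
\end{example}

\section{Finite quotients and classifying stacks}

Theorem~\ref{quotients} applies in every dimension and to actions which need not be free. We give two instances.

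\begin{example}
The group $A_5$ acts on the $2$-skeleton of the Poincar\'e dodecahedral space, an acyclic complex with $5$ vertices, $10$ edges and $6$ pentagons \cite[Chapter~I, \S8]{Br}. In the barycentric subdivision, the orbits of vertices have
stabilizers $A_4$, $S_3$ and the dihedral group $D_5$ of order $10$. The orbits of edges have stabilizers $C_3$, $C_2$ and $C_2$, and the triangles form one free orbit. Apply Lemma~\ref{acyclic} to the map from this complex to a point. For every
quasi-projective variety $X$ with an action of $A_5$, we obtain
$$[X/A_5]=[X/A_4]+[X/S_3]+[X/D_5]-[X/C_3]-2[X/C_2]+[X]$$
in $\cS_k$.
\end{example}

\begin{example}
L.~Scott \cite{Sco} showed that $G={\rm PSL}_2(\bbF_{29})$ has non-conjugate subgroups $H$ and $H'$, both isomorphic to $A_5$, with $\bbZ[G/H]\cong\bbZ[G/H']$. Hence $[X/H]=[X/H']$ in $\cS_k$ for every quasi-projective $G$-variety $X$.
\end{example}

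Theorem~\ref{tori} decides when the classifying stack of a group $A$ of multiplicative type has the expected class. Embed $A$ in a quasi-trivial torus $\Pi$. Since $\Pi/A\to BA$ is a $\Pi$-torsor, we have
$[BA]=[\Pi/A][\Pi]^{-1}$ in $\cS_k$ \cite{Ek1}. This gives the following.

\begin{cor}
If $A$ is finite, then $[BA]=1$ if and only if the tori $\Pi/A$ and $\Pi$ satisfy condition {\rm (iii)} of Theorem~\ref{tori}, and in that case $\Pi/A$ is stably rational. If $A$ is a torus, then $[BA][A]=1$ if and only if
$A\times\Pi/A$ and $\Pi$ satisfy that condition, and in that case $A\times\Pi/A$ is stably rational.
\end{cor}

As $\Pi$ is open in a faithful linear representation of $A$, a finite commutative group scheme with $[BA]=1$ satisfies the stable form of Noether's problem. Ekedahl's theorem \cite{Ek2} that
$[B(\bbZ/47)]\ne1$ over $\bbQ$ is an instance of this implication. Examples of F.~Scavia \cite{Sca} show that stable rationality alone does not imply $[BA]=1$.

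Our results show that $\cS_k\to\hM_k$ is injective on the subalgebra generated by varieties of dimension zero and, for $k=\bbC$, on the subgroup generated by elliptic curves. In both cases a class is determined by its integral
realizations. The proof of Corollary~\ref{coprime} depends on the fact that $E/\{\pm1\}$ is the same variety for all $E$, and so it does not extend to higher genus.

\begin{question}
Do two smooth projective complex curves with stably isomorphic Jacobians have the same class in $\cS_\bbC$, or at least in $\hM_\bbC$?
\end{question}

The general form of the problem is the following.

\begin{question}
Do two smooth projective $k$-varieties whose Chow motives with integer coefficients are stably isomorphic have the same class in $\hM_k$?
\end{question}

\end{document}
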